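# Thick attractors with intermingled basins: a short proof from Lévy's zero–one law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fakhari and Homburg showed that a random walk along the orbits of an interval skew product can have two thick metric attractors with intermingled basins. We give a short, self-contained proof that uses no invariant measures and no ergodic theory. It includes a proof of the theorem of Ilyashenko from which the original argument starts. It also determines the limit set of almost every orbit, and so shows that both attractors are minimal.

## 1. The theorem

### Definitions

Let $T$ be a continuous map of a compact metric space with a reference probability measure $\mu$. Write $L(T,y)$ for the $\omega$-limit set of $y$. The *basin* of a closed set $A$ is $\rho(A)=\{y: L(T,y)\subset A\}$.

Following Milnor [M], $A$ is a *metric attractor* if $\mu(\rho(A))>0$ and no closed proper subset of $A$ has the same basin up to a null set. It is *minimal* if every closed proper subset has a null basin, and *thick* if $0<\mu(A)<1$. The *likely limit set* is the smallest closed set whose basin has full measure. Two basins are *intermingled* if every open set that meets one of them in positive measure also meets the other in positive measure.

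### The system

We use the setting of [FH, §§4.1–4.2]. Let $0<l<r<1$, and let $f_0,f_1$ be increasing $C^2$ diffeomorphisms of $[0,1]$ with the following properties.

* **(H1)** $f_0(x)<x$ on $(0,1)$. Also $f_1(x)>x$ on $(0,l)\cup(r,1)$, and $f_1(x)<x$ on $(l,r)$.
* **(H2)** $f_0'(0)f_1'(0)>1$ and $f_0'(1)f_1'(1)<1$.
* **(H3)** At each endpoint $e\in\{0,1\}$, with $a=f_0'(e)$ and $b=f_1'(e)$, either $\log a/\log b$ is irrational or
$$D:=f_0''(e)(b^2-b)-f_1''(e)(a^2-a)\neq0 .$$

Condition (H3) is the genericity condition of [GH, Proposition 2.1], to which [FH] refers, with denominators cleared. An example is $f_0(x)=x-\frac1{10}x(1-x)$ and $f_1(x)=x+\frac1{10}x(1-x)(1-3x)(2-3x)$.

Let $\Sigma=\{0,1\}^{\mathbb Z}$ and $Z=\Sigma\times[0,1]$. Let $m$ be the product of the $(\frac12,\frac12)$-Bernoulli measure and Lebesgue measure. With $\sigma$ denoting the left shift, put
$$F(\omega,x)=(\sigma\omega,f_{\omega_0}(x)),$$
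$$\Lambda_l=\bigcap_{n\ge0}F^n(\Sigma\times[0,l]),\qquad \Lambda_r=\bigcap_{n\ge0}F^{-n}(\Sigma\times[r,1]).$$
Both intersections are decreasing, by (H1). So $\Lambda_l$ and $\Lambda_r$ are disjoint compact sets, invariant under $F$ and $F^{-1}$.

Let $\Omega=\{-1,+1\}^{\mathbb Z}$, and define $G(\eta,z)=(\sigma\eta,F^{\eta_0}z)$ on $\Omega\times Z$. Then
$$G^n(\eta,z)=(\sigma^n\eta,F^{S_n}z),\qquad S_n=\eta_0+\dots+\eta_{n-1}. \tag{1}$$

Let $p:[0,1]\to(0,1)$ be continuous, with $p=p_l>\frac12$ on $[0,l]$ and $p=p_r<\frac12$ on $[r,1]$. We regard $p$ as a function on $Z$. The reference measure $\mu$ on $\Omega\times Z$ is defined by choosing $z$ with law $m$, and then choosing $\eta_0,\eta_1,\dots$ in turn with
$$\mathbb P(\eta_n=+1\mid z,\eta_0,\dots,\eta_{n-1})=p(F^{S_n}z). \tag{2}$$

This is the cylinder formula of [FH]. It leaves the past $(\eta_i)_{i<0}$ unspecified. We allow the past any conditional law of full support given $z$ and $(\eta_i)_{i\ge0}$, for example an independent Bernoulli law. This convention is used only for intermingling. The proof also applies to the one-sided space $\{-1,+1\}^{\mathbb N}$.

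Finally, put
$$A_l=\Omega\times\Lambda_l,\qquad A_r=\Omega\times\Lambda_r,\qquad E_\pm=\{S_n\to\pm\infty\}.$$

**Theorem.** *The sets $A_l$ and $A_r$ are thick minimal metric attractors of $G$ with intermingled basins, and $A_l\cup A_r$ is the likely limit set. More precisely:*

1. *$\mu(E_+\cup E_-)=1$. The limit set of almost every point of $E_+$ equals $A_l$, and that of almost every point of $E_-$ equals $A_r$.*
2. *Every nonempty open set meets both $E_+$ and $E_-$ in positive measure.*
3. *$0<\mu(A_l)\le l$ and $0<\mu(A_r)\le 1-r$.*

### Previous work and what is new

Intermingled basins go back to Alexander, Yorke, You and Kan [AYYK] and to Kan [K]. Ilyashenko [I] constructed thick attractors for step skew products, such as $\Lambda_l$ for $F$.

The first sentence of the theorem, without the word "minimal", is the main result of Fakhari and Homburg [FH, Theorem 4.2]. Theirs is the only proof I know. Numbering and comparisons here refer to its arXiv version. That proof takes Ilyashenko's results and the theory of random walks in environments as inputs. It then has three steps:

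* It proves that $(\eta,\omega)\mapsto(\sigma\eta,\sigma^{\eta_0}\omega)$ is ergodic, using a four-dimensional baker map and a Hopf argument.
* It uses weak limits of averaged measures to place almost all of the upper boundary graph of $A_l$ in the attractor.
* It shows that this part of the graph is dense in $A_l$, using the distribution function of the graph and a concatenation of words in both shifts.

The proof below needs none of these steps. The new point is to fix $z$ and work along its single $F$-orbit. A nearest-neighbour walk that tends to $+\infty$ skips no point of the forward orbit, and this gives
$$L(G,(\eta,z))=\Omega\times L(F,z)$$
almost surely on $E_+$, for an arbitrary homeomorphism $F$ (Lemma 4).

The zero–one argument behind this formula also identifies $L(F,z)$ and proves that the walk escapes, so we prove the inputs of [FH] as well. Beyond basic measure theory, we quote only Lévy's zero–one law and the escape probability of a biased simple random walk. The exact limit sets in part 1, and hence minimality, go beyond the statement in [FH].

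Some ingredients have earlier sources. Lemma 2 is due to Ilyashenko ([I, Lemma 3]; see [GH, Proposition 2.1]), and we reprove it without linearizing coordinates. The exponent in (4) is chosen as in [GH, Lemma 3.2]. Passing from accessibility to almost sure density is the "chaos game" argument [BV]. Our reduction to one-sided cylinders is related to Okunev and Shilin's reconstruction of an attractor from its projection to the fibre [OS].

## 2. The zero–one argument

For a random sequence of letters $\xi_0,\xi_1,\dots$, let $\mathcal F_n$ be generated by $\xi_0,\dots,\xi_{n-1}$. Lévy's zero–one law [D, §4.6] says that $\mathbb P(B\mid\mathcal F_n)\to\mathbf 1_B$ almost surely, for every event $B$ determined by the sequence. We use the following standard consequence three times.

**Lemma 1.** *Let $B_0,B_1,\dots$ be events determined by the sequence. Almost surely, if*
$$\limsup_{n\to\infty}\mathbb P\Big(\bigcup_{k\ge n}B_k\Bigm|\mathcal F_n\Big)>0,$$
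*then infinitely many $B_k$ occur.*

*Proof.* Fix $N$. For $n\ge N$ the displayed probability is at most $\mathbb P(\bigcup_{k\ge N}B_k\mid\mathcal F_n)$, which tends almost surely to the indicator of $\bigcup_{k\ge N}B_k$. So where the limsup is positive, this indicator is almost surely $1$ for every $N$. ∎

In either shift space, for a word $w$ of length $|w|$, we write $[w]$ for the set of sequences that spell $w$ in positions $0,\dots,|w|-1$.

## 3. Typical orbits of $F$

In this section $a=f_0'(0)$ and $b=f_1'(0)$. By (H1) and (H2), $a\le1<b$. A *composition* means a finite composition of the maps $f_0$ and $f_1$.

**Lemma 2.** *If $0<x<1$ and $0<u<v<l$, then some composition maps $x$ into $(u,v)$.*

*Proof.* Put $\varphi=f_1^{-1}$, $u_n=\varphi^n(u)$ and $v_n=\varphi^n(v)$. It suffices to map $x$ into some $(u_n,v_n)$.

By (H1), $v_n\to0$. Then $v_{n+1}/v_n\to1/b<1$, so $\sum v_n<\infty$. In the coordinate $\log y$, the map $\varphi$ has derivative $y\varphi'(y)/\varphi(y)=1+O(y)$. The positive numbers $d_n=\log(v_n/u_n)$ therefore satisfy $d_{n+1}=d_n(1+O(v_n))$. Hence $\delta:=\inf_n d_n>0$.

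We claim that there are $\varepsilon>0$ and $g=f_1^j\circ f_0^i$, with $i\ge1$ and $j\ge0$, such that
$$0<|\log(g(y)/y)|<\delta\qquad\text{for }0<y\le\varepsilon. \tag{3}$$
If $\log a/\log b$ is irrational, choose $i,j$ with $0<|i\log a+j\log b|<\delta$. Otherwise choose them with $g'(0)=a^ib^j=1$. In that case the chain rule and (H3) give
$$g''(0)=\frac{f_0''(0)}{a}\sum_{k<i}a^k+\frac{f_1''(0)}{b}\cdot\frac{1-a^i}{b-1}=\frac{D}{ab(b-1)}\sum_{k<i}a^k\ne0 ,$$
where the sums start at $k=0$. In both cases (3) holds for small $\varepsilon$.

By (3), $g(y)-y$ has constant sign on $(0,\varepsilon]$. By (H1), $f_0^k(x)\to0$.

* If the sign is positive, choose $n$ and then $k$ with $f_0^k(x)<u_n<v_n<\varepsilon$. The $g$-orbit of $f_0^k(x)$ increases until it exceeds $\varepsilon$.
* If the sign is negative, choose $k$ and then $n$ with $v_n<f_0^k(x)<\varepsilon$. The $g$-orbit of $f_0^k(x)$ decreases to $0$.

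Either way, the orbit crosses $(u_n,v_n)$ in logarithmic steps smaller than $\delta\le d_n$. So it enters that interval. ∎

**Proposition 3.** *The sets $\Lambda_l$ and $\Lambda_r$ are nowhere dense and have positive $m$-measure. Moreover:*

* *For $m$-almost every $z\notin\Lambda_r$, we have $L(F,z)=\Lambda_l$, and $F^nz\in\Sigma\times[0,l]$ for all large $n$.*
* *For $m$-almost every $z\notin\Lambda_l$, we have $L(F^{-1},z)=\Lambda_r$, and $F^{-n}z\in\Sigma\times[r,1]$ for all large $n$.*

*Proof.* **Symmetry.** The $m$-preserving involution $(\omega,x)\mapsto((\omega_{-1-i})_i,1-x)$ conjugates $F^{-1}$ to the skew product with fibre maps $1-f_i^{-1}(1-x)$. These maps satisfy (H1)–(H3), with $1-r,1-l$ in place of $l,r$. Indeed, the endpoints are exchanged, the multipliers are inverted, and each $D$ is multiplied by a nonzero factor. The roles of $\Lambda_l$ and $\Lambda_r$ are exchanged too. So it suffices to treat $\Lambda_l$ and forward orbits.

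**A moment bound.** Since $ab>1$, the function $s\mapsto\frac12(a^{-s}+b^{-s})$ has negative derivative at $0$. Choose $s>0$ and $\theta$ with $\frac12(a^{-s}+b^{-s})<\theta<1$. There is a constant $c$ such that
$$\tfrac12\big(f_0(y)^{-s}+f_1(y)^{-s}\big)\le\theta y^{-s}+c\qquad(0<y\le1).$$
Indeed, near $0$ this holds with $c=0$, and away from $0$ the left side is bounded. For fixed $x>0$ and random $\omega$, put $x_n=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}(x)$. By induction,
$$\mathbb E\,x_n^{-s}\le x^{-s}+\frac c{1-\theta}\qquad\text{for all }n. \tag{4}$$

**The size of $\Lambda_l$.** The fibre of $\Lambda_l$ over $\omega$ is $[0,X(\omega)]$, where
$$X(\omega)=\lim_{n\to\infty} f_{\omega_{-1}}\circ\dots\circ f_{\omega_{-n}}(l).$$
The $n$th term has the law of $x_n$ for $x=l$. By (4) and Fatou's lemma, $\mathbb E X^{-s}<\infty$. Thus $X>0$ almost surely, and $m(\Lambda_l)=\mathbb EX>0$.

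On the other hand, $X(\omega)=0$ whenever $\omega_{-n}=0$ for all large $n$. Such $\omega$ are dense, so the closed set $\Lambda_l$ has empty interior.

**Visits to one-sided boxes.** Fix $x\in(0,1)$, a word $w$, and rationals $0<u<v<l$. Let $B_k$ be the event $F^k(\omega,x)\in[w]\times(u,v)$.

By (4) and Fatou's lemma, $\limsup x_n>0$ almost surely. If $(\omega,x)\notin\Lambda_r$, then $x_n$ enters $[0,r]$ and stays there. So for almost every such $\omega$, the sequence $x_n$ visits some compact set $K\subset(0,1)$ infinitely often.

By Lemma 2, the open sets $g^{-1}((u,v))$, with $g$ a composition, cover $K$. Finitely many suffice, say with $g$ of length at most $M$. Whenever $x_n\in K$, the next letters may spell a suitable $g$ and then $w$, so
$$\mathbb P\Big(\bigcup_{k\ge n}B_k\Bigm|\omega_0,\dots,\omega_{n-1}\Big)\ge2^{-M-|w|}.$$
Now apply Lemma 1 and Fubini's theorem. For $m$-almost every $z\notin\Lambda_r$, the forward orbit of $z$ visits each of the countably many boxes $[w]\times(u,v)$ infinitely often.

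**The limit set.** Such an orbit enters $\Sigma\times[0,l]$ and stays there. It therefore eventually stays in each closed set $F^n(\Sigma\times[0,l])$, so $L(F,z)\subset\Lambda_l$.

Conversely, let $C\times J$ be a neighbourhood of a point of $\Lambda_l$, where the cylinder $C$ prescribes a word $w$ in positions $-k,\dots,k$, and $J$ is open in $[0,1]$. Then $F^{-k}(C\times J)=[w]\times J'$, with $J'$ open in $[0,1]$. Since $\Lambda_l$ is invariant, $J'$ meets $[0,l]$. So $[w]\times J'$ contains one of our boxes, and the orbit visits $C\times J$ infinitely often. Hence $L(F,z)=\Lambda_l$. ∎

## 4. The walk along one orbit

Fix $z\in Z$. All probabilities in this section are conditional on $z$. By (2), $S_n$ is a Markov chain on $\mathbb Z$ started at $0$. It steps from $k$ to $k+1$ with probability $q_k=p(F^kz)$, and otherwise to $k-1$. Choose $\kappa>0$ with $\kappa\le p\le1-\kappa$.

**Lemma 4.** *Almost surely on $E_\pm$, we have $L(G,(\eta,z))=\Omega\times L(F^{\pm1},z)$.*

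*Proof.* We treat $E_+$; the other case is symmetric. Put $\Lambda=L(F,z)$, so that $F(\Lambda)=\Lambda$. The inclusion $\subset$ follows from (1).

Fix a countable base of open sets of $Z$. Let $V$ be a member that meets $\Lambda$, and let $w$ be a word. On $E_+$ the walk visits every positive integer, so $F^{S_n}z\in V$ for infinitely many $n$. At each such time,
$$\mathbb P\big(G^n(\eta,z)\in[w]\times V\bigm|\eta_0,\dots,\eta_{n-1}\big)\ge\kappa^{|w|}.$$
By Lemma 1, almost surely on $E_+$, the $G$-orbit visits each of these countably many boxes $[w]\times V$ infinitely often.

Now let $C\times U$ be an open neighbourhood of a point of $\Omega\times\Lambda$, where $C$ prescribes a word $w$ in positions $-k,\dots,k$. Then $G^{-k}(C\times U)=[w]\times F^{-j}U$, where $j$ is the sum of the first $k$ letters of $w$. The open set $F^{-j}U$ meets $\Lambda$, so this preimage contains one of our boxes. Hence the orbit visits $C\times U$ infinitely often. ∎

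**Lemma 5.** *Suppose that for some $N$ we have $q_k=p_l$ for $k\ge N$ and $q_k=p_r$ for $k\le-N$. Then $\mathbb P(E_+\cup E_-)=1$, and $\mathbb P(E_\pm\cap[w])>0$ for both signs and every word $w$.*

*Proof.* Let $h_\pm(k)$ be the probability that the chain started at $k$ tends to $\pm\infty$. By the Markov property, $\mathbb P(E_\pm\mid\eta_0,\dots,\eta_{n-1})=h_\pm(S_n)$.

Consider a simple random walk that steps right with probability $p_l>\frac12$. With probability $(2p_l-1)/p_l$, it tends to $+\infty$ without ever going below its starting point. So $h_+(k)\ge(2p_l-1)/p_l$ for $k\ge N$. Likewise $h_-(k)\ge(1-2p_r)/(1-p_r)$ for $k\le-N$.

Every site can be reached from every other, so $h_+$ and $h_-$ are positive everywhere. Since $\mathbb P([w])>0$, this proves the second assertion. It also gives $\inf_k(h_+(k)+h_-(k))>0$, because only finitely many sites lie between $-N$ and $N$. Lemma 1, with every $B_k$ equal to $E_+\cup E_-$, proves the first assertion. ∎

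## 5. Proof of the theorem

Let $W=Z\setminus(\Lambda_l\cup\Lambda_r)$. By Proposition 3, $W$ is open and dense.

**Part 1.** Take $z$ outside the null sets of Proposition 3. There are three cases.

* If $z\in\Lambda_l$, then $q_k=p_l$ for all $k$, so $E_+$ occurs almost surely. Since $z\notin\Lambda_r$, we have $L(F,z)=\Lambda_l$.
* If $z\in\Lambda_r$, then likewise $E_-$ occurs almost surely, and $L(F^{-1},z)=\Lambda_r$.
* If $z\in W$, then Proposition 3 gives $L(F,z)=\Lambda_l$, $L(F^{-1},z)=\Lambda_r$, and the hypothesis of Lemma 5. So $E_+\cup E_-$ occurs almost surely.

In each case, Lemma 4 shows that the limit set under $G$ is almost surely $A_l$ on $E_+$ and $A_r$ on $E_-$. The events involved are Borel, as they can be described by visits to countably many open sets. Integrating over $z$ proves part 1.

**Part 2.** Every nonempty open set contains a product $(C^-\cap[w])\times V$, where $C^-$ is a cylinder on negative coordinates and $V\subset W$ is nonempty and open. Since $m(V)>0$, Lemma 5 gives
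$$\mu\big(E_\pm\cap([w]\times V)\big)=\int_V\mathbb P(E_\pm\cap[w]\mid z)\,dm(z)>0 .$$
The conditional law of the past has full support, so the measure stays positive when we also require $\eta\in C^-$.

**Part 3.** We have $\mu(A_l)=m(\Lambda_l)\le l$ and $\mu(A_r)=m(\Lambda_r)\le1-r$. Both are positive by Proposition 3.

**Conclusion.** Let $A$ be any closed set. By part 1, up to null sets, $\rho(A)$ contains $E_+$ if $A\supset A_l$, and is disjoint from $E_+$ otherwise. The same holds for $E_-$ and $A_r$. The sets $E_+$ and $E_-$ have positive measure, and their union has full measure.

It follows that $A_l$ and $A_r$ have basins $E_+$ and $E_-$ up to null sets, and that their closed proper subsets have null basins. So they are minimal metric attractors. Also, $\rho(A)$ has full measure exactly when $A\supset A_l\cup A_r$, so this union is the likely limit set. The basins are intermingled by part 2, and the attractors are thick by part 3. ∎

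## References

[AYYK] J. C. Alexander, J. A. Yorke, Z. You and I. Kan, *Riddled basins*, Internat. J. Bifur. Chaos **2** (1992), 795–813.

[BV] M. F. Barnsley and A. Vince, *The chaos game on a general iterated function system*, Ergodic Theory Dynam. Systems **31** (2011), 1073–1079.

[D] R. Durrett, *Probability: Theory and Examples*, 5th ed., Cambridge University Press, 2019.

[FH] A. Fakhari and A. J. Homburg, *Thick attractors with intermingled basins*, Ergodic Theory Dynam. Systems **46** (2026), 1552–1575; arXiv:2408.00339.

[GH] M. Gharaei and A. J. Homburg, *Random interval diffeomorphisms*, Discrete Contin. Dyn. Syst. Ser. S **10** (2017), 241–272; arXiv:1611.07248.

[I] Yu. Ilyashenko, *Thick attractors of step skew products*, Regul. Chaotic Dyn. **15** (2010), 328–334.

[K] I. Kan, *Open sets of diffeomorphisms having two attractors, each with an everywhere dense basin*, Bull. Amer. Math. Soc. **31** (1994), 68–74.

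[M] J. Milnor, *On the concept of attractor*, Comm. Math. Phys. **99** (1985), 177–195.

[OS] A. Okunev and I. Shilin, *On the attractors of step skew products over the Bernoulli shift*, arXiv:1703.01763 (2017).
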